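\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{dfn}{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\E}{\mathrel{\mathrm{E}}}
\newcommand{\Lc}{\mathrm{L}}
\newcommand{\Jj}{\mathbb{J}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\ZZ}{\mathrm{Z}_{2}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ssy}{\mathrm{SSy}}
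\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}

\title{Amenable automorphisms of models of arithmetic; fixed points, ultrafilters, and choice principles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An automorphism $j$ of a model $\N$ of $\I\Delta_{0}$ is amenable if its fixed points form a cut $M$ and every subset of $M$ definable in $(\N,j)$ is coded in $\N$. Enayat proved that the coded sets then form a model of second order arithmetic $\ZZ$, and that every countable model of $\ZZ$ with dependent choice arises in this way. We show that neither theorem can be sharpened to match the other. The Feferman--L\'evy model, in which even countable choice fails, arises from an amenable automorphism. On the other hand, amenable automorphisms imply a choice principle for trees which $\ZF$ does not prove, so some countable $\omega$-model of $\ZZ$ arises from none. It also follows that a nonprincipal ultrafilter is not conservative over $\ZZ$.
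\end{abstract}

\section{Introduction}
In 1991, Kaye, Kossak and Kotlarski determined which cuts of a countable recursively saturated model of $\pa$ are the set of fixed points of an automorphism: they are the strong elementary ones \cite{kkk}. Bahrami and Enayat found the same pattern for initial self-embeddings \cite{be}. Bahrami then extended it from a cut $I$ to the \textit{$I$-small} submodels, those which some coded sequence lists without repetition along $I$ \cite{b}:

\begin{theorem}[Bahrami]
Let $I$ be a proper cut of a countable nonstandard model of $\I\Sigma_{1}$. An $I$-small $\Sigma_{1}$-elementary submodel is the set of fixed points of a proper initial self-embedding iff $I$ is strong.
\end{theorem}

A cut is strong exactly when it forms, with its coded subsets, a model of $\mathrm{ACA}_{0}$ \cite{kp}. So fixed points account for arithmetical comprehension. In \cite{en}, Enayat introduced \textit{amenable} automorphisms (see Definition 1 below) in order to account for the full comprehension scheme of $\ZZ$. Writing $\DC$ for the scheme of dependent choice, his result is:

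\begin{theorem}[Enayat]\label{enayat}
\mbox{}
\begin{itemize}
\item[(1)] If $j$ is an amenable automorphism of $\N\models\I\Delta_{0}$ and $M=\fix(j)$, then $(\M,\ssy_{M}(\N))\models\ZZ$.
\item[(2)] If $(\M,\A)$ is a countable model of $\ZZ+\DC$, then some elementary end extension $\N$ of $\M$ with $\ssy_{M}(\N)=\A$ has an amenable automorphism whose set of fixed points is $M$.
\end{itemize}
\end{theorem}

The two parts do not match, and \cite{en} leaves open whether $\DC$ can be added to the conclusion of (1). The other way to close the gap would be to delete $\DC$ from the hypothesis of (2). To our knowledge neither possibility has been decided since. In this paper we refute both.

In Section 3, we construct an amenable automorphism for every countable model of $\ZZ$ whose sets form a countable union of countable families (Theorem \ref{main1}). The Feferman--L\'evy model is such a model. So amenability implies neither $\DC$ nor countable choice.

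In Section 4, we show that amenability nevertheless implies a form of choice. Certain definable families of trees must contain an infinite sequence of distinct vertices (Theorem \ref{main2}).

In Section 5, we build a model of $\ZF$ in which this principle fails (Theorem \ref{main3}). Hence the second order theory of amenable automorphisms lies strictly between $\ZZ$ and $\ZZ+\DC$. The same model shows that a nonprincipal ultrafilter is not conservative over $\ZZ$, in contrast with Towsner's conservation theorems for $\mathrm{ACA}_{0}$, $\mathrm{ATR}_{0}$ and $\Pi^{1}_{1}\text{-}\mathrm{CA}_{0}$ \cite{t}.

Our arguments have points of contact with the two halves of the proof of Theorem 1.1, which develop arguments of \cite{kkk} and \cite{be}. In one half, a back-and-forth is run over the cut, using pieces that are indexed by the cut and so are described by one coded set. In Section 3 we use loosely analogous pieces to define a back-and-forth inside second order arithmetic, and this is what yields amenability. In the other half, the agreement between a coded function and its image under $j$ is pushed above the cut, where no further fixed point may appear. In Section 4 this gives functions on the cut canonical values at points above it.

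Several other ingredients are borrowed. Automorphisms obtained from iterated ultrapowers go back to Gaifman \cite{g} and are the method of \cite{en}; Lemma \ref{ult}(2) is a version of the Tightness Lemma of \cite{ekm}. Using all available ultrafilters, so as to avoid choosing one, is an idea of Kanovei and Shelah \cite{ksh}. Our use of trees was suggested by the orientations of sparse graphs in \cite{ehn}. Jensen's forcing was used to obtain definable failures of choice in $\ZZ$ in \cite{fgk}.

\section{Preliminaries}
This section fixes our terminology and states the results we quote. For further background see \cite{hp}, \cite{s} and \cite{jech}.

\begin{itemize}
\item Models of $\ZZ$ are written $(\M,\A)$, and members of $\A$ are called \textit{sets}. Sets also code functions and sequences of sets; $(X)_{i}$ is the $i$-th column of $X$. When we argue inside a model, the words \textit{finite}, \textit{integer} and \textit{sequence} are meant in its sense. A class of sets is \textit{countable} if all its members are columns of one set. The scheme $\AC$ of countable choice is
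\[\forall n\,\exists X\,\varphi(n,X)\rightarrow\exists Y\,\forall n\,\varphi(n,(Y)_{n}),\]
and $\DC$ is the scheme
\[\forall X\,\exists Y\,\varphi(X,Y)\rightarrow\forall X\,\exists Z\,\big((Z)_{0}=X\wedge\forall n\,\varphi((Z)_{n},(Z)_{n+1})\big).\]
Over $\ZZ$, the second implies the first.

\item An \textit{amenable expansion} of $(\M,\A)\models\ZZ$ is an expansion, possibly with new sorts, in which every parametrically definable subset of $M$ belongs to $\A$. It satisfies induction for all formulas, and hence choice for finitely many classes. By comprehension it also satisfies \textit{unique choice}: if for each $n$ at most one $X$ satisfies $\varphi(n,X)$, then one set has all these $X$ as its respective columns.

\item A \textit{jump ideal} is a nonempty class of sets closed under join, Turing jump and Turing reducibility. It is a Boolean algebra, and it is closed under arithmetical definitions. Provably in $\ZZ$, the jump ideal generated by a countable class is countable.

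\item Ackermann's membership relation $x\E a$ is $\Delta_{0}$. If $M$ is a cut of $\N\models\I\Delta_{0}$, then $\ssy_{M}(\N)$ is the family of sets $\{x\in M: x\E a\}$ for $a\in N$. We write $a[i]$ for the least $m<a$ such that $\langle i,m\rangle\E a$, and put $a[i]=0$ if there is none. This function is $\Delta_{0}$-definable. If $M$ is closed under multiplication and $a$ codes the graph of $u:M\to M$, then $a[i]=u(i)$ for all $i\in M$.

\begin{dfn}
An automorphism $j$ of $\N\models\I\Delta_{0}$ is \textit{amenable} if $M:=\fix(j)$ is a proper cut of $\N$ and every subset of $M$ parametrically definable in $(\N,j)$ belongs to $\ssy_{M}(\N)$. We then say that $(\M,\ssy_{M}(\N))$ \textit{arises from} $j$.
\end{dfn}

In this situation $(\M,\ssy_{M}(\N),\N,j)$ is an amenable expansion of $(\M,\ssy_{M}(\N))$, because $M$ is definable in $(\N,j)$ and set variables can be replaced by codes.

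\item The classical counterexample to choice in $\ZZ$ is the following (see \cite[Thm.~10.6]{jech} and \cite[Remark VII.6.3]{s}):

\begin{theorem}[Feferman--L\'evy]\label{fl}
There is a symmetric extension of $\Lc$ in which $\mathcal{P}(\omega)$ is a countable union of countable sets and $(\omega,\mathcal{P}(\omega))$ does not satisfy $\AC$.
\end{theorem}

\item Jensen's forcing $\Jj\in\Lc$ \cite{j} is a set of perfect subtrees of $2^{<\omega}$, ordered by inclusion. It contains $2^{<\omega}$ and is closed under restricting a tree to the nodes comparable with one of its nodes. A \textit{Jensen real} is a real which is $\Jj$-generic over $\Lc$. We use the following result of \cite{kl} (see also \cite{fgk}):

\begin{theorem}[Jensen, Kanovei--Lyubetsky]\label{kl}
One $\Pi^{1}_{2}$ formula defines the set of Jensen reals in every generic extension of $\Lc$. The finite support product of $\omega$ copies of $\Jj$ is ccc in $\Lc$, and the Jensen reals of its generic extension are exactly the generic reals on the coordinates.
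\end{theorem}

The same then holds for any infinite index set in $\Lc$: the product is ccc by the $\Delta$-system lemma, and each real is added by a countable subproduct.

\item For $s\in2^{<\omega}$, let $\Jj_{s}$ consist of the trees in $\Jj$ all of whose nodes are comparable with $s$. Trees with long stems are dense, so we have the following decomposition over any model containing $\Jj$.

\textbf{Prefix decomposition.} Given natural numbers $\langle k_{i}:i\in\Gamma\rangle$, forcing with the finite support product of $\Gamma$ copies of $\Jj$ amounts to two steps. First add strings $\tau(i)\in2^{k_{i}}$ with finite conditions; then force with the finite support product of the $\Jj_{\tau(i)}$. The $i$-th generic real begins with $\tau(i)$.

\item \textbf{Convention.} When we force, $\Lc$ denotes a countable transitive model of $\mathrm{V}=\Lc$ and of a sufficiently large finite part of $\mathrm{ZFC}$. The reals of each resulting model thus form a countable $\omega$-model of $\ZZ$. As usual, the same arguments give consistency results relative to $\ZF$.
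\end{itemize}

\section{Amenable automorphisms without choice}
The proof of Theorem \ref{enayat}(2) uses $\DC$ to obtain one ultrafilter measuring all sets. In this section we use many ultrafilters instead, each measuring only countably many sets.

\begin{dfn}
A model $(\M,\A)$ of $\ZZ$ is \textit{$\sigma$-countable} if it has an amenable expansion $\Ss=(\M,\A,R)$, with $R\subseteq M\times\A$, in which each class $\{X:R(n,X)\}$ is countable and every set belongs to one of these classes.
\end{dfn}

We fix such an $\Ss$, and until Theorem \ref{main1} we argue inside it. An ultrafilter $U$ on a jump ideal $\B$ is \textit{iterable} if it contains no finite set and $\{i:(X)_{i}\in U\}\in\B$ for every $X\in\B$. A set \textit{enumerates} $U$ if its columns are exactly the members of $U$.

\begin{lem}\label{levels}
There is a definable increasing sequence $\langle\B_{n}:n\in M\rangle$ of countable jump ideals with union $\A$ such that, for each $n$, some member of $\B_{n+1}$ enumerates an iterable ultrafilter on $\B_{n}$.
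\end{lem}
\begin{proof}
First let $\B$ be any countable jump ideal, listed as $X_{0},X_{1},\dots$. We define infinite sets $H_{0}\supseteq H_{1}\supseteq\cdots$ in $\B$. Put $H_{0}:=M$. Let $H_{e+1}$ be the first infinite subset of $H_{e}$ in the list which is almost contained in, or almost disjoint from, each column of $X_{e}$. There is one, since the usual construction of a cohesive set is arithmetical in $H_{e}\oplus X_{e}$.

Let $U$ consist of the members of $\B$ which almost contain some $H_{e}$. Every member of $\B$ is a column of some $X_{e}$, so $U$ is an ultrafilter on $\B$. It is iterable, because
\[\{i:(X_{e})_{i}\in U\}=\{i:H_{e+1}\setminus(X_{e})_{i}\text{ is finite}\}\in\B.\]
Being countable, $U$ is enumerated by some set.

Now let $\Cc_{m}$ be the jump ideal generated by the sets $X$ such that $R(m',X)$ for some $m'\leq m$. By induction, each $\Cc_{m}$ is countable. Put $m_{0}:=0$, and let $m_{n+1}$ be the least $m>m_{n}$ such that some member of $\Cc_{m}$ enumerates an iterable ultrafilter on $\Cc_{m_{n}}$. Then $\B_{n}:=\Cc_{m_{n}}$ is as required.
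\end{proof}

A \textit{label of level $n$} is a pair $(n,Z)$, where $Z\in\B_{n+1}$ enumerates an iterable ultrafilter $U$ on $\B_{n}$. Such a $U$ has the following property:
\begin{center}
$(\ast)$ \ if $m\geq n$, $X\in\B_{m}$, and all columns of $X$ are in $\B_{n}$, then $\{i:(X)_{i}\in U\}\in\B_{m}$.
\end{center}
For $m=n$ this is iterability. For $m>n$ the set in question is arithmetical in $X\oplus Z\in\B_{m}$.

Selecting one label of each level would need countable choice, so we will use all of them. A \textit{frame} is a linear order $D$ on a subset of $M$, with a label attached to each point, such that the levels are \textit{nonincreasing} along $D$. The whole of this data is to be coded by one set. We write $\ell(s)$ and $U_{s}$ for the level and the ultrafilter attached to $s\in D$. An \textit{embedding} of frames is a map, coded by a set, which preserves the strict order and the labels.

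Let $F\subseteq D$ be finite. We regard $f:M^{F}\to M$ as a function with one variable for each $s\in F$. Call $f$ \textit{admissible} if for every $s\in F$, however we fix the variables before $s$, the resulting function of the remaining variables belongs to $\B_{\ell(s)}$. A subset of $M^{F}$ is admissible if its characteristic function is. Composing admissible functions with a function definable in $\M$ gives an admissible function.

If $s=\max F$ and $X\subseteq M^{F}$ is admissible, put
\[X':=\{x\in M^{F\setminus\{s\}}:\ \{y:(x,y)\in X\}\in U_{s}\}.\]
By recursion on $|F|$, call $X$ \textit{large} if $X'$ is large. When $F$ is empty, large means nonempty. The next lemma includes the fact that makes this recursion legitimate.

\begin{lem}\label{large}
Let $F\subseteq F_{1}$ be finite subsets of a frame.
\begin{itemize}
\item[(1)] If $F\neq\emptyset$ and $X\subseteq M^{F}$ is admissible, then so is $X'$. The large sets form an ultrafilter on the admissible subsets of $M^{F}$.
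\item[(2)] An admissible function on $M^{F}$ remains admissible when regarded as a function on $M^{F_{1}}$. An admissible subset of $M^{F}$ is large iff its inverse image in $M^{F_{1}}$ is large.
\end{itemize}
\end{lem}
\begin{proof}
(1) Let $s=\max F$ and $t\in F\setminus\{s\}$, and fix the variables before $t$. The resulting section of $X$ is in $\B_{\ell(t)}$, its sections in the variable $s$ are in $\B_{\ell(s)}$, and $\ell(s)\leq\ell(t)$. By $(\ast)$, the corresponding section of $X'$ is in $\B_{\ell(t)}$. The map $X\mapsto X'$ is a Boolean homomorphism, so the second statement follows by induction on $|F|$.

(2) Fix the variables before $t\in F_{1}$. The resulting function is constant if $F$ has no point $t'\geq t$. Otherwise it lies in $\B_{\ell(t')}\subseteq\B_{\ell(t)}$, for the first such $t'$. For largeness, use induction on $|F_{1}|$, and let $X_{1}$ be the inverse image of $X$. Then $X_{1}'$ is the inverse image of $X'$ if $\max F_{1}\in F$, and of $X$ otherwise.
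\end{proof}

Let $\K(D)$ consist of all pairs $(F,f)$ with $F\subseteq D$ finite and $f$ admissible on $M^{F}$. We identify $(F,f)$ and $(G,g)$ when $f$ and $g$ agree on a large subset of $M^{F\cup G}$, and we call $F$ a \textit{support} of the element represented by $(F,f)$. Addition and multiplication are pointwise, and $<$ is evaluated on a large set. The elements with empty support form a copy of $\M$. By Lemma \ref{large}, this structure is well defined, and it is interpreted in $\Ss$ uniformly in $D$.

\begin{lem}\label{ult}
For every frame $D$ the following hold:
\begin{itemize}
\item[(1)] $\M\preceq\K(D)$, and $M$ is an initial segment of $\K(D)$. Each embedding $D\to D_{1}$ induces an elementary embedding $\K(D)\to\K(D_{1})$ over $M$, and this respects composition.
\item[(2)] An element of $\K(D)$ with two disjoint supports belongs to $M$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Since $\M\models\pa$ has definable Skolem functions, {\L}o\'s's theorem holds for each standard formula. Admissibility and largeness depend only on the order and the labels of $F$, so renaming variables along an embedding gives an elementary map. Suppose $\{x:f(x)\leq m\}$ is large for some $m\in M$. For the least such $m$, the function $f$ equals $m$ on a large set.

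(2) Among the pairs of representatives $(F,f)$ and $(G,g)$ of the element with $F\cap G=\emptyset$, take one with $|F\cup G|$ least. Suppose $F\cup G\neq\emptyset$. Let $s$ be its largest point, say $s\in F$. For $x\in M^{F\setminus\{s\}}$, put $f_{0}(x):=m$ if $\{y:f(x,y)=m\}\in U_{s}$, and $f_{0}(x):=0$ if there is no such $m$. By $(\ast)$, applied as in Lemma \ref{large}(1) with $m$ as an extra argument, $f_{0}$ is admissible.

Let $X\subseteq M^{F\cup G}$ be the large set on which $f$ and $g$ agree. As $g$ does not depend on the variable $s$, the functions $f_{0}$ and $g$ agree on the large set $X'$. So $F\setminus\{s\}$ is also a support, which contradicts minimality.
\end{proof}

We can now prove the main theorem of this section.

\begin{theorem}\label{main1}
Let $(\M,\A)$ be a countable model of $\ZZ$ which is $\sigma$-countable. Then $\M$ has an elementary end extension $\N$, with $\ssy_{M}(\N)=\A$, which has an amenable automorphism $j$ such that $\fix(j)=M$.
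\end{theorem}
\begin{proof}
\textbf{The pieces.} Inside $\Ss$, call a finite frame a \textit{configuration}. For a configuration $p$, order $p\times\mathbb{Z}$ lexicographically and give $(t,z)$ the label of $t$. This is a frame. Put $\K_{p}:=\K(p\times\mathbb{Z})$, and let $j_{p}$ be the automorphism of $\K_{p}$ induced by $(t,z)\mapsto(t,z+1)$.

Suppose $j_{p}(a)=a$. By induction in $\Ss$, for every $r\in M$ the element $a$ is fixed by the map induced by $(t,z)\mapsto(t,z+r)$. For large $r$ this shift moves a given support of $a$ off itself, so $a\in M$ by Lemma \ref{ult}(2). Thus $\fix(j_{p})=M$.

An embedding $e:p\to q$ induces an embedding $(\K_{p},j_{p})\to(\K_{q},j_{q})$, which we also call $e$. Configurations have the amalgamation property. Indeed, given embeddings of $p$ into $q$ and $q'$, in each gap of $p$ we merge the new points of $q$ and $q'$ in order of nonincreasing level.

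\textbf{The limit.} We now step outside $\Ss$. Since $\Ss$ is countable, repeated amalgamation gives a chain $\emptyset=p_{0}\to p_{1}\to\cdots$ of configurations, of true length $\omega$, such that:
\begin{center}
$(\dagger)$ \ for every $k$ and every embedding $e:p_{k}\to q$ in $\Ss$, there are $l\geq k$ and an embedding\\ $e':q\to p_{l}$ in $\Ss$ for which $e'e$ is the map $p_{k}\to p_{l}$ of the chain.
\end{center}
Let $(\N,j)$ be the direct limit of the structures $(\K_{p_{k}},j_{p_{k}})$. Then $\M\preceq\N$, the set $M$ is an initial segment of $\N$, and $j$ is an automorphism with $\fix(j)=M$.

Let $X\in\A$, say $X\in\B_{n}$. By $(\dagger)$ with $k=0$, some $p_{l}$ has a point $t$ of level $n$. Let $f(x)$ be the number which codes $X\cap[0,x)$. Then $f$ is admissible as a function of the variable $(t,0)$. As $U_{t}$ contains all cofinite sets, the element it represents codes $X$. Hence $\A\subseteq\ssy_{M}(\N)$, and in particular $N\neq M$.

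\textbf{The back-and-forth.} To each formula $\varphi(\bar{x})$ in the language of $(\N,j)$ we assign a formula $\varphi^{*}(p,\bar{a})$ in the language of $\Ss$. Here $p$ ranges over configurations and $\bar{a}$ over representatives of elements of $\K_{p}$.
\begin{itemize}
\item If $\varphi$ is atomic, then $\varphi^{*}(p,\bar{a})$ says that $(\K_{p},j_{p})\models\varphi(\bar{a})$.
\item The operation $*$ commutes with $\neg$ and $\wedge$.
\item $(\exists y\,\psi)^{*}(p,\bar{a})$ says that $\psi^{*}(q,e\bar{a},b)$ holds for some embedding $e:p\to q$ and some $b\in\K_{q}$.
\end{itemize}
By induction on $\varphi$, we prove:
\begin{itemize}
\item[(I)] For every embedding $e:p\to q$, we have $\Ss\models\varphi^{*}(p,\bar{a})\leftrightarrow\varphi^{*}(q,e\bar{a})$.
\item[(II)] For $\bar{a}\in\K_{p_{k}}$, we have $(\N,j)\models\varphi(\bar{a})$ iff $\Ss\models\varphi^{*}(p_{k},\bar{a})$.
\end{itemize}
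Only the case $\varphi=\exists y\,\psi$ needs an argument.

In (I), the implication from right to left follows by composing embeddings. Conversely, let $e_{1}:p\to q_{1}$ and $b$ witness $\varphi^{*}(p,\bar{a})$. Amalgamate to get $g:q\to r$ and $g_{1}:q_{1}\to r$ with $ge=g_{1}e_{1}$. By (I) for $\psi$, the pair $g$, $g_{1}b$ witnesses $\varphi^{*}(q,e\bar{a})$.

In (II), a witness in $\N$ lies in some $\K_{p_{l}}$ with $l\geq k$, and so gives $\varphi^{*}(p_{k},\bar{a})$ by (II) for $\psi$. Conversely, let $e:p_{k}\to q$ and $b$ witness $\varphi^{*}(p_{k},\bar{a})$, and take $e'$ as in $(\dagger)$. By (I) and (II) for $\psi$, we get $(\N,j)\models\psi(\bar{a},e'b)$.

Finally, for $\bar{a}\in\K_{p_{k}}$, statement (II) gives
\[\{m\in M:(\N,j)\models\varphi(m,\bar{a})\}=\{m\in M:\Ss\models\varphi^{*}(p_{k},m,\bar{a})\}.\]
This set is in $\A$, since $\Ss$ is an amenable expansion. Taking $\varphi$ to be $x\E y$ shows that $\ssy_{M}(\N)\subseteq\A$. So $\ssy_{M}(\N)=\A$, and $j$ is amenable.
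\end{proof}

\begin{cor}\label{noAC}
Some countable $\omega$-model of $\ZZ$ in which $\AC$ fails arises from an amenable automorphism. In particular, $\DC$ cannot be added to the conclusion of Theorem \ref{enayat}(1).
\end{cor}
\begin{proof}
Let $W$ be the model of Theorem \ref{fl}, and put $\A:=\mathcal{P}(\omega)^{W}$. In $W$, write $\A=\bigcup_{n}A_{n}$ with each $A_{n}$ countable, and let $R(n,X)$ mean $X\in A_{n}$. Since $R\in W$, the expansion by $R$ is amenable. So Theorem \ref{main1} applies.
\end{proof}

\section{Fixed points and choice for trees}
In this section we extract a choice principle from an amenable automorphism. The first lemma adapts the overspill argument in the proof of \cite[Cor.~3.5]{b}.

Suppose $(\M,\A)$ arises from an amenable automorphism $j$ of $\N$, and let $c\in N\setminus M$. A function $u:M\to M$ in $\A$ is \textit{$c$-stable} if some $a\in N$, called a \textit{witness}, satisfies
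\begin{center}
$a[i]=u(i)$ for all $i\in M$, \quad and \quad $j(a)[i]=a[i]$ for all $i\leq c$.
\end{center}

\begin{lem}\label{stable}
With the above assumptions the following hold:
\begin{itemize}
\item[(1)] Every function $u:M\to M$ in $\A$ is $c$-stable for some $c>M$. It is then $c'$-stable whenever $M<c'\leq c$.
\item[(2)] Let $u_{1},\dots,u_{k}$ be $c$-stable, with witnesses $a_{1},\dots,a_{k}$, where $k$ is standard. Let $\delta$ be a $\Delta_{0}$-formula with parameters in $M$. If $\delta(u_{1}(i),\dots,u_{k}(i))$ holds for all sufficiently large $i\in M$, then $\N\models\delta(a_{1}[c],\dots,a_{k}[c])$.
\item[(3)] If $u$ is $c$-stable, then $u^{*}(c):=a[c]$ does not depend on the witness $a$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Let $a$ code the graph of $u$. For $i\in M$ we have $j(a)[i]=j(a[i])=a[i]$, because $i$ and $a[i]$ are fixed. Now apply $\Delta_{0}$-Overspill.

(2) Suppose the hypothesis holds from $i_{0}\in M$ onwards, and the conclusion fails. Let $b$ be the least $i\geq i_{0}$ such that $\neg\delta(a_{1}[i],\dots,a_{k}[i])$. Then $M<b\leq c$. Applying $j$, we see that $j(b)$ is the least $i\geq i_{0}$ such that $\neg\delta(j(a_{1})[i],\dots,j(a_{k})[i])$. These two conditions on $i$ agree for $i\leq c$. So $j(b)=b$, which contradicts $\fix(j)=M$.

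(3) Apply (2) to two witnesses for $u$ and the formula $x=y$.
\end{proof}

We apply this to trees whose vertices behave like distances from a moving point. Inside a model of $\ZZ$, a \textit{tree} is a nonempty class of sets with an adjacency relation under which any two vertices $u,v$ are joined by a unique finite path $[u,v]$ without repetitions. Its length is $d(u,v)$.

\begin{dfn}
A \textit{forest} in $(\M,\A)\models\ZZ$ consists of a definable linearly ordered class $(\Lambda,\lhd)$ of sets and a uniformly definable family $\langle T_{\xi}:\xi\in\Lambda\rangle$ of pairwise disjoint trees, whose vertices are functions $M\to M$, such that:
\begin{itemize}
\item[(F1)] $\Lambda$ is not countable, but each $\xi\in\Lambda$ has only countably many predecessors.
\item[(F2)] If $u_{1},\dots,u_{4}\in T_{\xi}$, then for every sufficiently large $n$ there is $w\in T_{\xi}$ such that $u_{t}(n)=d(u_{t},w)$ for $t=1,\dots,4$.
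\end{itemize}
The forest is \textit{Dedekind infinite} if some set codes an infinite sequence of distinct vertices of $\bigcup_{\xi}T_{\xi}$.
\end{dfn}

For fixed defining formulas, both properties are expressed by sentences of second order arithmetic. Under $\AC$ every forest is Dedekind infinite, since we can pick vertices from infinitely many trees. The next lemma gives another way of picking them.

\begin{lem}\label{tree}
Fix a forest in $(\M,\A)$ and an amenable expansion of $(\M,\A)$. Suppose the expansion defines a class $S$ of vertices which meets infinitely many of the trees, and an integer $\beta(u,v)$ for all $u,v\in S$ in the same tree. Suppose that for all $u_{1},\dots,u_{4}\in S\cap T_{\xi}$ there is $w\in T_{\xi}$ such that
\[\beta(u_{s},u_{t})=d(u_{s},w)-d(u_{t},w)\quad\text{for all }s,t.\]
Then the forest is Dedekind infinite.
\end{lem}
\begin{proof}
We argue in the expansion. Call $w$ as above a \textit{center} for $u_{1},\dots,u_{4}$; repetitions among these four vertices are allowed.

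For $u,v\in S\cap T_{\xi}$, let $m(u,v)$ be the vertex of $[u,v]$ at distance $\frac{1}{2}(d(u,v)+\beta(u,v))$ from $u$. If $w$ is a center for a quadruple containing $u$ and $v$, then this is the distance from $u$ to the vertex of $[u,v]$ nearest to $w$. So $m(u,v)$ exists, it is that nearest vertex, and it lies on $[u,w]$. Taking a center for $u,v,v'$, we see that one of the paths $[u,m(u,v)]$ and $[u,m(u,v')]$ contains the other.

\textbf{Case 1:} for some $\xi$ and some $u\in S\cap T_{\xi}$, the lengths of the paths $[u,m(u,v)]$ are unbounded. Then for each $n$, exactly one vertex at distance $n$ from $u$ lies on one of these paths. Unique choice gives an infinite sequence of distinct vertices.

\textbf{Case 2:} otherwise. For each $u\in S$, let $m(u)$ be the vertex $m(u,v)$ farthest from $u$. We claim that $m(u)=m(u')$ whenever $u,u'\in S\cap T_{\xi}$.

Write $m(u)=m(u,v)$ and $m(u')=m(u',v')$, and let $w$ be a center for $u,v,u',v'$. Replace $w$ by the nearest vertex of the finite subtree spanned by these four vertices. All four distances drop by the same amount, so $w$ is still a center. Now $w\in[u,x]$ for some $x\in\{u,v,u',v'\}$, and therefore $m(u,x)=w$. Since $m(u)=m(u,v)$ lies on $[u,w]$ and is farthest from $u$, we get $m(u)=w$. By symmetry $m(u')=w$, which proves the claim.

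So we have uniformly defined one vertex of $T_{\xi}$ for each $\xi$ in the infinite class $\Lambda':=\{\xi:S\cap T_{\xi}\neq\emptyset\}$. By unique choice, it remains to find an infinite sequence of distinct members of $\Lambda'$. If some $\xi$ has infinitely many predecessors in $\Lambda'$, then they form a countable class by (F1), and we list them without repetition. If not, we list $\Lambda'$ in increasing order.
\end{proof}

\begin{theorem}\label{main2}
If $(\M,\A)$ arises from an amenable automorphism, then every forest in $(\M,\A)$ is Dedekind infinite.
\end{theorem}
\begin{proof}
We argue in the amenable expansion $(\M,\A,\N,j)$. For $c>M$, let $S_{c}$ be the class of $c$-stable vertices, and put $\Lambda_{c}:=\{\xi:S_{c}\cap T_{\xi}\neq\emptyset\}$. By Lemma \ref{stable}(1), the classes $\Lambda_{c}$ form a chain under inclusion whose union is $\Lambda$.

Suppose they are all finite. Two of them with the same size are then equal. So for each pair $(n,i)$, at most one $\xi$ is the $i$-th member of a class $\Lambda_{c}$ of size $n$. Every $\xi\in\Lambda$ is obtained from some pair, so $\Lambda$ is countable by unique choice. This contradicts (F1). Hence we may fix $c$ such that $\Lambda_{c}$ is infinite.

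For $u,v\in S_{c}$ in the same tree, put $\beta(u,v):=u^{*}(c)-v^{*}(c)$. Let $u_{1},\dots,u_{4}\in S_{c}\cap T_{\xi}$, and consider
\[P:=\big\{\,\langle d(u_{1},w)-d(u_{t},w):t=2,3,4\rangle\ :\ w\in T_{\xi}\,\big\}.\]
By the triangle inequality, $P$ is a bounded set of triples of integers, so it is coded by an element of $M$. Thus $\langle y_{1}-y_{t}:t=2,3,4\rangle\in P$ is a $\Delta_{0}$-formula in $y_{1},\dots,y_{4}$ with parameters in $M$. By (F2) it holds of $u_{1}(n),\dots,u_{4}(n)$ for all sufficiently large $n\in M$. By Lemma \ref{stable}(2) it holds of $u_{1}^{*}(c),\dots,u_{4}^{*}(c)$.

This shows that $\beta$ takes its values in the integers of $\M$, and that $u_{1},\dots,u_{4}$ have a center. So Lemma \ref{tree} applies to $S_{c}$ and $\beta$.
\end{proof}

\begin{rem}
Apart from the conditions in Definition 1, this section used only that $j$ preserves $\Delta_{0}$-formulas. So Theorem \ref{main2} also holds for initial self-embeddings which satisfy those conditions.
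\end{rem}

\section{A model with no amenable automorphism}
We now produce a forest which is not Dedekind infinite. Its vertices are added generically. To make the forest definable, we arrange that the codes of its vertices are exactly the limits of sequences of distinct Jensen reals.

Work in $\Lc$. Let $\Tt$ be the tree in which every vertex has countably infinitely many neighbours. Let $\Lambda$ be the set of all subsets of $\omega$, ordered by $<_{\Lc}$, and put $V:=\Lambda\times\Tt$.

A condition of the forcing $\Qq_{0}$ is a triple $(F,m,h)$, where $F\subseteq\Tt$ is finite, $m\in\omega$ and $h:F\times m\to\omega$. We put $(F',m',h')\leq(F,m,h)$ if $F'\supseteq F$, $m'\geq m$, $h'\supseteq h$, and
\begin{center}
for each $n$ with $m\leq n<m'$ there is $w\in\Tt$ such that $h'(v,n)=d(v,w)$ for all $v\in F$.
\end{center}
This forcing is countable and atomless, hence equivalent to Cohen forcing. Let $\Qq$ be the finite support product of copies of $\Qq_{0}$ indexed by $\Lambda$. Let $\mathbb{P}$ be the finite support product of copies of $\Jj$ indexed by $V\times\omega\times\omega$. Let $G=G_{\Qq}\times G_{\mathbb{P}}$ be generic over $\Lc$. As $\Qq$ has the Knaster property, $\Qq\times\mathbb{P}$ is ccc.

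For each $p=(\xi,v)\in V$, the $\xi$-th coordinate of $G_{\Qq}$ gives a function $Y_{p}:\omega\to\omega$. These functions have the following properties:
\begin{itemize}
\item[(a)] For each $\xi$, each finite $F\subseteq\Tt$, and all sufficiently large $n$, there is $w\in\Tt$ such that $Y_{(\xi,v)}(n)=d(v,w)$ for all $v\in F$.
\item[(b)] $\limsup_{n}|Y_{(\xi,u)}(n)-Y_{(\xi,v)}(n)|=d(u,v)$.
\item[(c)] The functions $Y_{p}$ are pairwise distinct.
\end{itemize}
Property (a) holds by the definition of the ordering, and it gives $\leq$ in (b). For $\geq$, note that a condition can always be lengthened using $w=u$. Property (c) follows from (b) when the indices $\xi$ are equal, and from an easy density argument when they differ.

For $p=(\xi,v)$, let $x_{p}\in2^{\omega}$ code the pair $(\xi,Y_{p})$ in a fixed recursive way. Let $z=\langle z_{p,k,i}\rangle$ be the family of pairwise distinct reals added by $G_{\mathbb{P}}$. By genericity there is a least $i=i(p,k)$ such that $z_{p,k,i}\rest k=x_{p}\rest k$. Put
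\[y_{p}:=\langle z_{p,k,i(p,k)}:k\in\omega\rangle,\qquad\Ee:=\{y_{p}:p\in V\},\qquad W:=\Lc(\Ee),\]
where each $y_{p}$ is coded as a subset of $\omega$. Thus $y_{p}$ is a sequence of distinct Jensen reals converging to $x_{p}$. Every element of $W$ is definable in $\Lc[G]$ from ordinals, $\Ee$, and finitely many members of $\Ee$.

\begin{lem}\label{jensen}
The Jensen reals in $W$ are exactly the terms of the sequences $y_{p}$.
\end{lem}
\begin{proof}
We first show that every Jensen real in $\Lc[G]$ is a coordinate of $z$. The forcing $\Qq$ is equivalent to adding a function $g:\omega_{1}\to2$ with finite conditions, so $\Lc[G]=\Lc[z][g]$ for such a generic $g$. Let $z'$ be generic over $\Lc[G]$ for the finite support product of the forcings $\Jj_{\langle g(\alpha)\rangle}$, $\alpha<\omega_{1}$.

By prefix decomposition, $(z,z')$ is generic over $\Lc$ for a finite support product of copies of $\Jj$, and $\Lc[G]\subseteq\Lc[z,z']$. By Theorem \ref{kl}, each Jensen real in $\Lc[G]$ is a coordinate of $z$ or of $z'$. The coordinates of $z'$ are not in $\Lc[G]$, being generic over it.

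Next put $\tau(p,k,i):=z_{p,k,i}\rest k$. By prefix decomposition, $z$ is generic over $\Lc[G_{\Qq}][\tau]$ for the finite support product of the forcings $\Jj_{\tau(p,k,i)}$. The set $\Gamma$ of triples $(p,k,i(p,k))$ belongs to $\Lc[G_{\Qq}][\tau]$, and
\[W\subseteq\Lc[G_{\Qq}][\tau][z\rest\Gamma].\]
Each coordinate of $z$ outside $\Gamma$ is generic over the model on the right, so it is not in $W$.
\end{proof}

\begin{lem}\label{dedekind}
Every function $f:\omega\to\Ee$ in $W$ has finite range.
\end{lem}
\begin{proof}
Fix a definition of $f$ in $\Lc[G]$ from ordinals, $\Ee$, and the $y_{q}$ for $q$ in a finite set $F\subseteq V$. By enlarging $F$, we may assume that each $F_{\xi}:=\{v:(\xi,v)\in F\}$ is empty or connected. We show that the range of $f$ is contained in $\{y_{q}:q\in F\}$.

Suppose $f(n)=y_{p}$ with $p=(\xi,v)\notin F$. Let $r\in G$ force that the definition gives a function whose value at $n$ is $\dot{y}_{p}$. Let $H\subseteq\Tt$ be a finite set containing $F_{\xi}$, $v$, and every vertex of the $\xi$-th copy of $\Tt$ mentioned in either part of $r$.

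In $\Lc$ there is an automorphism $\pi$ of $\Tt$ which fixes $F_{\xi}$ pointwise and satisfies $\pi(H\setminus F_{\xi})\cap H=\emptyset$. Indeed, infinitely many isomorphic branches hang from each vertex of $F_{\xi}$. We exchange the finitely many which meet $H$ with branches, at the same vertices, which do not. If $F_{\xi}$ is empty, we do this at a single vertex outside $H$.

Let $\pi$ act on the $\xi$-th copy of $\Tt$, and trivially on the other copies. Since $\pi$ preserves distances, it induces an automorphism of $\Qq\times\mathbb{P}$. This automorphism sends the canonical name $\dot{y}_{q}$ to $\dot{y}_{\pi q}$ for each $q\in V$. So it fixes $\dot{\Ee}$ and the names $\dot{y}_{q}$ for $q\in F$. Hence $\pi r$ forces that the same function has the value $\dot{y}_{\pi p}$ at $n$.

The conditions $r$ and $\pi r$ are compatible. Their $\mathbb{P}$-parts agree on their common coordinates. Their $\Qq$-parts differ only at $\xi$. There they have the same length $m$ and agree on their common vertices, which lie in $F_{\xi}$, so their union extends both. A common extension of $r$ and $\pi r$ forces $\dot{y}_{p}=\dot{y}_{\pi p}$. This is impossible, since $\pi p\neq p$.
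\end{proof}

\begin{theorem}\label{main3}
The countable model $(\omega,\mathcal{P}(\omega)^{W})$ of $\ZZ$ has a forest, definable without parameters, which is not Dedekind infinite. Consequently, no model elementarily equivalent to it arises from an amenable automorphism.
\end{theorem}
\begin{proof}
We claim that, in $W$, the reals $x_{p}$ are exactly the limits of convergent sequences of distinct Jensen reals. Each $x_{p}$ is such a limit, by the choice of $y_{p}$.

Conversely, take such a sequence in $W$. By Lemma \ref{jensen}, each of its terms occurs in exactly one member of $\Ee$, and this defines a function $\omega\to\Ee$ in $W$. By Lemma \ref{dedekind}, infinitely many of the terms come from a single $y_{p}$. So the limit is $x_{p}$.

By the claim, Theorem \ref{kl} and Shoenfield's absoluteness theorem, the set $\{x_{p}:p\in V\}$ is definable without parameters in $(\omega,\mathcal{P}(\omega)^{W})$. So are $\Lambda$ and $<_{\Lc}$. Hence the classes
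\[T_{\xi}:=\{Y_{(\xi,v)}:v\in\Tt\}\qquad(\xi\in\Lambda)\]
are uniformly definable. They are pairwise disjoint by (c). Call $u,v\in T_{\xi}$ adjacent if $\limsup_{n}|u(n)-v(n)|=1$. By (b), this makes $T_{\xi}$ a copy of $\Tt$.

Now (F2) follows from (a). The proper initial segments of $(\Lambda,<_{\Lc})$ are countable already in $\Lc$, while $\Lambda$ is uncountable even in $\Lc[G]$, because the forcing is ccc. So (F1) holds.

The map $Y_{p}\mapsto y_{p}$ is one-to-one and is definable in $W$ from $\Ee$. By Lemma \ref{dedekind}, therefore, the forest is not Dedekind infinite. The last statement follows from Theorem \ref{main2}.
\end{proof}

Let $\theta$ be the sentence which says that if the formulas in this proof define a forest, then that forest is Dedekind infinite. Let $\mathrm{Am}$ be the set of sentences of second order arithmetic true in every model which arises from an amenable automorphism.

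\begin{cor}
The theory $\mathrm{Am}$ is strictly stronger than $\ZZ$ and strictly weaker than $\ZZ+\DC$. It does not prove $\AC$, and, if $\ZF$ is consistent, it contains a sentence which $\ZF$ does not prove. In particular, $\DC$ cannot be deleted from Theorem \ref{enayat}(2).
\end{cor}
\begin{proof}
Theorem \ref{enayat} and the completeness theorem show that $\mathrm{Am}$ lies between the two theories. It does not prove $\AC$, by Corollary \ref{noAC}. It contains $\theta$ by Theorem \ref{main2}, and $\theta$ fails in $W$ by Theorem \ref{main3}.
\end{proof}

Finally, let $\ZZ(U)$ be $\ZZ$ with a predicate $U$ for a nonprincipal ultrafilter on the class of all sets, where $U$ may occur in the comprehension scheme.

\begin{cor}
$\ZZ(U)$ is not conservative over $\ZZ$. Moreover, if $\ZF$ is consistent, then the existence of a nonprincipal ultrafilter on $\omega$ implies in $\ZF$ a sentence of second order arithmetic which $\ZF$ alone does not prove.
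\end{cor}
\begin{proof}
It suffices to prove $\theta$ in $\ZZ(U)$. Given a forest, let $S$ be the class of all its vertices. For $u,v$ in the same tree, (F2) gives $|u(n)-v(n)|\leq d(u,v)$ for all large $n$. So $u-v$ is constant on a set in $U$; let $\beta(u,v)$ be this constant.

For four vertices of one tree, there are infinitely many $n$ at which all their differences take these constant values. For a large such $n$, (F2) provides a center. Now apply Lemma \ref{tree}.
\end{proof}

\begin{rem}
These results locate $\mathrm{Am}$ but do not axiomatize it. We also do not know whether every countable model of $\ZZ+\AC$ arises from an amenable automorphism. The model of $\AC+\neg\DC$ in \cite{fgk} is the natural test case.
\end{rem}

\end{document}
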